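\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear]{natbib}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\blambda}{\bm{\lambda}}
\newcommand{\tot}{\bar{\bm{\lambda}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\Si}{Si}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assump}{Assumption}[section]

\title[Local independence with hidden processes]{Testing local independence graphs\\ under arbitrary hidden confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

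\begin{abstract}
A test of conditional local independence is a test of no direct causal influence only if the relevant processes are observed. We determine what can be learned about direct influence among counting processes when they also interact with hidden confounders and mediators of unknown number and structure. Our assumption on the hidden part is that the total intensity has a bounded second moment given the observed past. For observed laws with positive Lipschitz intensities we find all the constraints imposed by a graph. They state that certain reorderings of simultaneous events leave the likelihood unchanged. It follows that two directed graphs, cyclic or not, are observationally equivalent if and only if they have the same skeleton and the same v-structures. Thus the criterion of Verma and Pearl, which for random variables requires the absence of hidden confounders, holds in continuous time in their presence. We construct a test of any given graph that has finite sample level without smoothness assumptions or nuisance estimation, and that is consistent against every positive Lipschitz law the graph cannot generate. It recovers the equivalence class under a generic faithfulness condition. For bounded intensities we show that the minimax separation rate is $1/\log n$, and we obtain polynomial rates when the observed law is known to be Lipschitz.
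\end{abstract}

\maketitle

\section{Introduction}

Whether events of one type directly influence events of another type is a basic question in the analysis of event histories. The absence of such influence is formalized by \emph{conditional local independence} \citep{Schweder1970,Aalen1987}, which says that the intensity of one process does not depend on the past of another, given the past of the remaining processes. The relations that hold in a system are recorded by its local independence graph \citep{Didelez2008}. The edges of this graph describe direct causal influence when the remaining processes include everything that matters. In most applications some of these processes are hidden. The objective of this paper is to determine which features of the graph can be tested when nothing is known about the structure of the hidden part.

To illustrate the problem, suppose that we record three types of events for a patient: doses of two drugs, $a$ and $b$, and seizures, $c$. The patient also has unrecorded health events, which affect all three processes and are affected by them. Figure \ref{fig:intro} shows two causal explanations. In the left graph both drugs influence seizures directly. In the right graph seizures prompt the use of the second drug, which has no direct effect on them. Because of the hidden process, neither graph implies any nontrivial conditional local independence among the observed processes. If the nodes were ordinary random variables, a hidden common cause could produce any joint distribution, and nothing could be said about the blue edges.

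\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8,
 obs/.style={circle,draw,minimum size=1.8em},
 hid/.style={rectangle,draw,minimum size=1.8em}]
\node[obs] (a) at (0,0) {$a$};
\node[obs] (c) at (2,0) {$c$};
\node[obs] (b) at (4,0) {$b$};
\node[hid] (H) at (2,2) {$H$};
\draw[->,thick,blue] (a) -- (c);
\draw[->,thick,blue] (b) -- (c);
\foreach \x in {a,b,c} \draw[<->,dashed] (H) -- (\x);
\node[obs] (a2) at (7,0) {$a$};
\node[obs] (c2) at (9,0) {$c$};
\node[obs] (b2) at (11,0) {$b$};
\node[hid] (H2) at (9,2) {$H$};
\draw[->,thick,blue] (a2) -- (c2);
\draw[->,thick,blue] (c2) -- (b2);
\foreach \x in {a2,b2,c2} \draw[<->,dashed] (H2) -- (\x);
\end{tikzpicture}
\caption{Two local independence graphs with a hidden process $H$. Dashed edges represent influence in both directions, and self-loops are omitted. Each graph generates observed laws that the other cannot generate.}
\label{fig:intro}
\end{figure}

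Continuous time offers additional information. Suppose that an $a$-event and a $b$-event occur at almost the same time. A hidden process may have made this coincidence likely, but it has had little time to react to the first event. If neither process directly influences the other, we therefore expect both orders to be equally likely. Suppose next that a $c$-event follows immediately. In the left graph the intensity of $c$ may depend on which drug came first. In the right graph it cannot, since news of the $b$-event must travel through $H$. We prove that this reasoning is valid even if the hidden influences are merely measurable functions of time. Our main result is that, for observed laws with positive Lipschitz intensities, it is also \emph{complete}: every such law with the predicted symmetries is generated exactly by the graph together with a suitable hidden process. As a consequence, the graph is determined up to its skeleton and v-structures, and no further.

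Previous nonparametric work on partially observed systems has concentrated on the local independencies that survive marginalization. \citet{MogensenHansen2020} characterized Markov equivalence of the resulting mixed graphs, and \citet{Mogensen2018} gave a learning algorithm based on an independence oracle. \citet{Christgau2023} supplied a nonparametric test to take the place of the oracle, and \citet{Liu2025} extended it to It\^o processes. These tests condition on an observed filtration and rely on rate conditions for two nuisance estimators. The hypotheses we test are conditional local independencies given a filtration that is \emph{not} observed.

More is known under model assumptions. For linear Hawkes processes, \citet{Mogensen2022} derived equality constraints beyond local independence, and \citet{JinHuang2026} identify latent structure from rank constraints under conditions on the kernels and the latent paths. Closest to our work, \citet{MosselSridhar2026} recover the undirected graph of a non-stationary Hawkes process, also when only some coordinates are observed. The idea that events in quick succession reveal direct influence is itself well established. It underlies sequence symmetry analysis in epidemiology \citep{Hallas1996}, the timing-of-events approach in mixed proportional hazards models \citep{Abbring2003}, structure learning from Glauber dynamics \citep{Bresler2018}, and inference on synapses under a separation of time scales \citep{Saccomano2024}. To our knowledge, the complete nonparametric description of the observed laws, the resulting equivalence criterion, and tests whose level is uniform over arbitrarily rough confounders are new.

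\subsection{Organization of the paper}
Section \ref{sec:setup} defines systems with hidden processes and introduces the tie contrast, which measures the asymmetry discussed above, together with an estimator of it. Section \ref{sec:ident} contains the identification results, Theorems \ref{thm:main} and \ref{thm:equiv}. In Section \ref{sec:test} we construct the test and establish its level, its consistency and its rate optimality. Section \ref{sec:dis} discusses the scope of the results. All proofs are in Appendix \ref{sec:proofs}.

\section{The tie contrast}\label{sec:setup}

We observe counting processes $N=(N^i)_{i\in V}$ on $[0,1]$ without common jumps, where $V$ has $d\geq2$ elements. They generate the filtration $\cF_t$. A \emph{history} on $[0,t]$ is a list
\[
x=((t_1,i_1),\ldots,(t_k,i_k)),\qquad 0\leq t_1\leq\cdots\leq t_k\leq t,\quad i_j\in V.
\]
Its length is $|x|=k$ and its \emph{word} is $i_1\cdots i_k$. Realized histories have distinct event times. Histories with ties arise as limits, and the order of the list is then retained. Densities are with respect to Lebesgue measure on the times and counting measure on the words. The empty history and the empty word are both written $\emptyset$.

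\subsection{Systems with hidden processes}

The hidden part has two components. The first is a random element $U$ of a standard Borel space, drawn at time zero. It may contain the entire paths of any exogenous processes. The second is a marked point process $H$ with marks in a standard Borel space $\mathcal{E}$. It may react to $N$, and it can represent any number of hidden event processes.

A \emph{system} consists of the law of $U$, intensities $\blambda^i_t$ of the processes $N^i$, and an intensity kernel $\kappa_t(\dd e)$ of $H$. These are measurable functions of $t$, of $U$, and of the histories of $N$ and $H$ before $t$. We write
\[
\tot_t=\sum_{i\in V}\blambda^i_t+\kappa_t(\mathcal{E})
\]
for the total intensity, and we require that it is integrable over $[0,1]$ along every finite history. Given $U$, the pair $(N,H)$ is the marked point process with these intensities \citep{Jacod1975}, and we require that it does not explode. In particular, no two events occur simultaneously. The law of $N$ is the \emph{observed law} of the system.

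Let $D$ be a directed graph on $V$. Cycles are allowed, including cycles of length two, and self-loops are implicit. The \emph{family} $\fa(i)$ consists of $i$ and its parents.

\begin{dfn}
A system \emph{obeys} $D$ if, for each $i\in V$, the function $\blambda^i$ depends on the observed history only through the events with types in $\fa(i)$.
\end{dfn}

Thus $N^i$ is conditionally locally independent of the observed processes outside $\fa(i)$ given $U$, $H$ and the processes in $\fa(i)$. The graph restricts neither $\kappa$ nor the dependence of $\blambda^i$ on $(U,H)$.

\begin{assump}\label{asm:moment}
There are constants $1\leq C_0\leq C_1\leq\cdots$ such that, for almost all $t$ and all $k$,
\[
\ex\big(\tot_t^2\mid\cF_{t-}\big)\leq C_k^2
\]
almost surely on the event that $N$ has exactly $k$ events before $t$.
\end{assump}

The assumption holds if the total intensity is bounded. It involves no continuity in time, and the constants may grow arbitrarily fast with $k$.

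\subsection{Regular laws}

The level of our test will require only Assumption \ref{asm:moment}. To describe the set of observed laws, and to obtain power, we use a condition on the observed law itself.

\begin{dfn}
The law $P$ of a non-explosive process $N$ is \emph{regular} if $N$ has $\cF_t$-intensities $\lambda^i(t,x)$ such that, for each $i$ and each fixed word of $x$, the map $(t_1,\ldots,t_k,t)\mapsto\lambda^i(t,x)$ is strictly positive and Lipschitz on $\{0\leq t_1\leq\cdots\leq t_k\leq t\leq1\}$. We let $\cM(D)$ denote the set of regular laws that are observed laws of some system that obeys $D$ and satisfies Assumption \ref{asm:moment}.
\end{dfn}

Regular intensities may jump at events, and they may depend on the order of the events and on the entire past. The next proposition shows that the usual models are covered. It applies to finite-state Markov systems with positive rates in which the state is a function of the event counts. It also applies to Hawkes processes with positive baselines and nonnegative Lipschitz kernels. In both cases any subset of the coordinates may be hidden.

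\begin{prop}\label{prop:examples}
Let $\mathcal{E}$ be finite and $A\geq1$. Suppose that, for each value of $U$ and each word of $l$ observed and hidden events, the intensity of every event type in $V\cup\mathcal{E}$ is bounded by $A(1+l)$, and is Lipschitz in $t$ and the event times with constant $A(1+l)$ in the maximum norm. If $\blambda^i\geq1/A$ for $i\in V$, then Assumption \ref{asm:moment} holds and the observed law is regular.
\end{prop}

For a regular law, the likelihood of a history $x$ on $[0,t]$ is
\[
p_t(x)=\prod_{j=1}^k\lambda^{i_j}(t_j,x^{j-1})\,
\exp\Big(-\sum_{j=0}^k\int_{t_j}^{t_{j+1}}\sum_{i\in V}\lambda^i(s,x^j)\,\dd s\Big),
\]
where $x^j$ consists of the first $j$ events, $t_0=0$ and $t_{k+1}=t$. This is well defined in the presence of ties. By compactness there are constants $1\leq K_0\leq K_1\leq\cdots$ such that, for each word of length $k$,
\begin{equation}\label{eq:K}
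K_k^{-1}\leq p_t(x)\leq K_k,\qquad p_t(x)\text{ is $K_k$-Lipschitz in }(t_1,\ldots,t_k,t),
\end{equation}
again in the maximum norm. For a word $w$, we write $p_t(x;w)$ for the likelihood of the history obtained by appending the letters of $w$ to $x$, all at time $t$.

\begin{dfn}[Tie contrast]
A \emph{swap} is a triple $(a,b,v)$, where $a\neq b$ are in $V$ and $v$ is a possibly empty word. Its \emph{tie contrast} is the function
\[
\Delta^{a,b,v}_t(x)=p_t(x;abv)-p_t(x;bav)
\]
of $t\in[0,1]$ and the history $x$ on $[0,t]$. The swap is \emph{free in} $D$ if no letter $c$ of the word $abv$ satisfies $\{a,b\}\subseteq\fa(c)$.
\end{dfn}

In other words, a swap is free if $a$ and $b$ are not adjacent and $v$ contains none of their common children. In Figure \ref{fig:intro}, the swap $(a,b,\emptyset)$ is free in both graphs, whereas $(a,b,c)$ is free only in the right graph.

\subsection{Estimating the tie contrast}\label{sec:probe}

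Exact ties do not occur, so we estimate the contrast from near ties. Let $1/h\geq3$ be an integer, and divide $[0,1)$ into grid intervals of length $h$. A \emph{cell} on $[0,r)$ is a nonempty set consisting of all histories with distinct times in $[0,r)$ that have a prescribed word and a prescribed grid interval for each event.

A \emph{probe} $\xi$ consists of a swap $(a,b,v)$, a grid point $r\in[h,1-2h]$ and a cell on $[0,r)$. If the histories in the cell have $k$ events, we put $q=|v|+2$ and call $m=k+q$ the \emph{order} of the probe. Let $\Omega_\xi$ be the set of histories of length $m$ such that
\begin{itemize}
\item the first $k$ events form a history in the cell;
\item the next two are an $a$-event at a time $s_a$ and a $b$-event at a time $s_b$, in either order, both in $[r,r+h)$;
\item the remaining events have word $v$ and lie in $[r+h,r+2h)$.
\end{itemize}
The volume satisfies $|\Omega_\xi|\geq h^m/m!$, and there are at most $m(d/h)^m$ probes of order $m$. For $\delta\in(0,1)$ let
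\[
\psi(z)=\frac{\one(\delta<|z|<1)}{Jz},\qquad
J=\int_\delta^1\frac{1-z}{z}\,\dd z=\log(1/\delta)-1+\delta,
\]
and define
\begin{equation}\label{eq:T}
T_\xi=\frac{\one(\text{the first $m$ events of $N$ belong to }\Omega_\xi)}{|\Omega_\xi|}\,
\psi\Big(\frac{s_b-s_a}{h}\Big).
\end{equation}
The weight $\psi$ spreads its mass over all time scales between $\delta h$ and $h$. This is essential for the level of the test. A rough confounder can imitate a direct effect at any single scale, but under Assumption \ref{asm:moment} it cannot do so at many scales at once.

\begin{prop}\label{prop:approx}
Let $P$ be regular. For a probe $\xi$ of order $m$ and any $x$ in the closure of its cell,
\[
|\ex T_\xi-\Delta_r^{a,b,v}(x)|\leq4K_mh.
\]
Moreover, for any swap, any $t\in[0,1]$ and any history $x$ on $[0,t]$, there is a probe $\xi$ with that swap and order $m=|x|+|v|+2$ such that $|\ex T_\xi-\Delta_t^{a,b,v}(x)|\leq8K_mh$.
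\end{prop}

\section{General identification results}\label{sec:ident}

\subsection{The constraints imposed by a graph}

We first bound the asymmetry that hidden processes can create. The bound does not require a regular observed law.

\begin{prop}\label{prop:bias}
Consider a system that obeys $D$ and satisfies Assumption \ref{asm:moment}, and let $\varepsilon=h+1/J$. Every probe whose swap is free in $D$ satisfies
\begin{equation}\label{eq:bias}
|\ex T_\xi|\leq4q\,C_m^{m+1}\,\varepsilon^{1/(q2^q)}.
\end{equation}
If $\tot\leq C$ for a constant $C\geq1$, then also
\begin{equation}\label{eq:biasbdd}
|\ex T_\xi|\leq4C^{2m+1}\varepsilon.
\end{equation}
\end{prop}

Letting $h$ and $\delta$ tend to zero shows that the tie contrasts of free swaps vanish. Our main result is that there are no other constraints.

\begin{thm}\label{thm:main}
Let $P$ be a regular law and $D$ a directed graph. Then $P\in\cM(D)$ if and only if
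\begin{equation}\label{eq:constraints}
\Delta^{a,b,v}\equiv0\quad\text{for every swap $(a,b,v)$ that is free in $D$}.
\end{equation}
In that case the system can be chosen such that $U$ and the marks of $H$ take countably many values, and such that, for every $j$, the moment $\ex(\tot_t^j\mid\cF_{t-})$ is bounded by a function of the number of observed events before $t$.
\end{thm}

The representation is exact, and it involves no inequality constraints. This differs from hidden variable models for discrete random variables, where the equality constraints are understood \citep{Evans2018} but do not in general describe the model.

The hypothesis that certain edges are absent is the hypothesis that the system obeys the graph containing all other edges. Theorem \ref{thm:main} tells us when such a hypothesis can be refuted.

\begin{cor}\label{cor:testable}
Let $D$ be obtained from the graph with all directed edges by deleting a set $S$ of edges. Then some regular law lies outside $\cM(D)$ if and only if $S$ contains both $a\to b$ and $b\to a$ for some $a\neq b$.
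\end{cor}

Some condition like Assumption \ref{asm:moment} is necessary for any of these conclusions.

\begin{prop}\label{prop:necessary}
Every regular law is the observed law of a system that obeys the graph without edges, if the system is not required to satisfy Assumption \ref{asm:moment}.
\end{prop}

\subsection{Equivalence and faithfulness}

The \emph{skeleton} of $D$ is the set of unordered pairs joined by at least one edge. A \emph{v-structure} is a triple of distinct nodes with $a\to c$ and $b\to c$ such that $a$ and $b$ are not adjacent. Edges from $c$ to $a$ or $b$ are permitted. We write $D\preceq D'$ if the skeleton of $D$ is contained in that of $D'$, and if every v-structure $a\to c\leftarrow b$ of $D$ either is a v-structure of $D'$ or has $a$ and $b$ adjacent in $D'$.

\begin{thm}\label{thm:equiv}
For directed graphs $D$ and $D'$ on $V$, it holds that $\cM(D)\subseteq\cM(D')$ if and only if $D\preceq D'$. In particular, $\cM(D)=\cM(D')$ if and only if $D$ and $D'$ have the same skeleton and the same v-structures.
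\end{thm}

The last criterion is the one that \citet{VermaPearl1990} obtained for acyclic graphs without hidden variables. In Figure \ref{fig:intro}, the right graph precedes the left graph strictly as graphs on $\{a,b,c\}$ in the order $\preceq$.\footnote{Among regular laws the distinction in Figure \ref{fig:intro} is thus one-sided. The right graph generates laws outside the reach of the left graph only among non-regular laws, for instance by a response of $b$ to $c$ that starts abruptly after a fixed delay; see Section \ref{sec:dis}.} As in the classical setting, recovery of the equivalence class from one law requires that the features of the graph leave a trace in that law.

\begin{dfn}
A law $P\in\cM(D)$ is \emph{tie-faithful} to $D$ if $\Delta^{a,b,\emptyset}\not\equiv0$ whenever $a$ and $b$ are adjacent, and $\Delta^{a,b,c}\not\equiv0$ for every v-structure $a\to c\leftarrow b$.
\end{dfn}

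The second part of the next proposition shows that tie-faithfulness is generic among the systems of Proposition \ref{prop:examples}, whatever their hidden part.

\begin{prop}\label{prop:faithful}
\leavevmode
\begin{enumerate}
\item[i)] If $P$ is tie-faithful to $D$, then $P\in\cM(D')$ if and only if $D\preceq D'$.
\item[ii)] Consider a system as in Proposition \ref{prop:examples} that obeys $D$. Attach a real number $\eta_{ji}$ to each edge $j\to i$, and multiply $\blambda^i_t$ by $e^{\eta_{ji}}$ whenever the most recent event with type in $\fa(i)$ has type $j\neq i$. For all $\eta$ outside a finite union of hyperplanes, the resulting observed law is tie-faithful to $D$.
\end{enumerate}
\end{prop}

\section{The tie test}\label{sec:test}

We now suppose that $n\geq8$ independent copies of $N$ are observed, and we let $\hat T_\xi$ be the empirical mean of \eqref{eq:T}. Take $h=1/\lceil\log n\rceil$ and $\delta=n^{-1/4}$, so that $\varepsilon=h+1/J=O(1/\log n)$. For a significance level $\alpha\in(0,1)$, put
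\[
\sigma_m=\frac{m!}{J\delta h^m}\sqrt{\frac2n\log\frac{2m(2d/h)^m}{\alpha}}.
\]

\begin{dfn}
The \emph{tie test} rejects the graph $D$ if, for some probe $\xi$ whose swap is free in $D$,
\[
|\hat T_\xi|>\beta_\xi+\sigma_m,
\]
where $m$ is the order of $\xi$ and $\beta_\xi$ is the right-hand side of \eqref{eq:bias}. The \emph{bounded version} of the test uses \eqref{eq:biasbdd} instead. The set of graphs that are not rejected is denoted by $\hat{\mathcal{D}}_n$.
\end{dfn}

An observation with $l$ events contributes to at most $l^2$ probes, so only finitely many $\hat T_\xi$ are nonzero. The test involves no regression and no search over conditioning sets.

\subsection{Type I and type II error control}

\begin{thm}\label{thm:test}
Consider the tie test with constants $(C_k)$.
\begin{enumerate}
\item[i)] For every $n\geq8$ and every system that obeys $D$ and satisfies Assumption \ref{asm:moment} with these constants, the probability of rejecting $D$ is at most $\alpha$. The same holds for the bounded version if $\tot\leq C$.
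\item[ii)] If the observed law is regular and does not belong to $\cM(D)$, the probability of rejecting $D$ tends to one.
\item[iii)] If the system is as in i) and its observed law is tie-faithful to $D$, then for all sufficiently large $n$,
\[
\mathbb{P}\big(\hat{\mathcal{D}}_n=\{D':D\preceq D'\}\big)\geq1-\alpha.
\]
If $\alpha=n^{-2}$ is used, the two sets are almost surely equal for all sufficiently large $n$.
\end{enumerate}
\end{thm}

Part ii) relies on the completeness in Theorem \ref{thm:main}. The only regular laws it leaves out are themselves null laws for suitable constants. In part iii), the $\preceq$-minimal elements of $\hat{\mathcal{D}}_n$ are exactly the graphs with the true skeleton and v-structures.

If Assumption \ref{asm:moment} holds with $C_k=C$ for an unknown $C$, we may run the test with $C_k=\max(1,\log\log n)$. Part i) then applies as soon as $\log\log n\geq C$. The proof of ii) is unchanged, since $\beta_\xi$ still tends to zero for probes of fixed order.

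\subsection{Separation rates}

We next determine how large a contrast must be in order to be detected. Let $\mathcal{A}_{m,K}(D,\rho)$ be the set of regular laws that satisfy \eqref{eq:K} with $K_m\leq K$, and for which $|\Delta_t^{a,b,v}(x)|\geq\rho$ for some swap that is free in $D$, some $t$, and some $x$ with $|x|+|v|+2\leq m$.

For $a\neq b$ and $\rho\in(0,1]$, let $P_\rho$ be the law under which all intensities equal one, except that $N^b$ has intensity $1+\rho$ when $N^a$ has jumped and $N^b$ has not. Here $\Delta_0^{a,b,\emptyset}(\emptyset)=\rho$. If $a$ and $b$ are not adjacent in $D$, then $P_\rho\in\mathcal{A}_{m,K}(D,\rho)$ for $m\geq2$ and all $K$ above a constant depending only on $m$ and $d$.

\begin{thm}\label{thm:rate}
Let $C>d$, and let $D$ be a graph in which $a$ and $b$ are not adjacent.
\begin{enumerate}
\item[i)] For all $m$ and $K$ there exists $c>0$ such that the power of the bounded version of the tie test tends to one uniformly over $\mathcal{A}_{m,K}(D,c/\log n)$.
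\item[ii)] There exists $c'>0$, depending only on $C$ and $d$, with the following property. Every test that has level $\alpha$ for all systems that obey $D$ and satisfy $\tot\leq C$ has power at most $\alpha+1/n$ against $P_\rho$ when $\rho\leq c'/\log n$.
\end{enumerate}
\end{thm}

The logarithmic rate is caused by confounders that oscillate on many time scales. It improves if the \emph{observed} law is known to be Lipschitz, with no further assumption on the hidden part.

\begin{prop}\label{prop:poly}
For all $m\geq2$ and $K$ there exist $c>0$ and tests whose type I error tends to zero uniformly over the laws in $\cM(D)$ with $K_m\leq K$, and whose power tends to one uniformly over $\mathcal{A}_{m,K}\big(D,c\,(\log n/n)^{1/(m+2)}\big)$.
\end{prop}

\section{Discussion}\label{sec:dis}

We have shown that, among regular laws, hidden processes leave exactly the skeleton and the v-structures of a local independence graph identifiable, and that these features can be learned with finite sample error control. The results complement tests of conditional local independence such as that of \citet{Christgau2023}. Those tests address a single directed edge and can detect effects of order $n^{-1/2}$, provided that the right processes are observed. Corollary \ref{cor:testable} and Theorem \ref{thm:rate} show that both properties are lost without such a proviso.

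Theorem \ref{thm:main} also tells us which effects cannot be established. An effect that builds up in a Lipschitz manner from zero creates no asymmetry at ties, and hidden processes can reproduce it exactly. Likewise, a v-structure is visible only if the child responds to the order of the events of its parents. This is the case when the most recent treatment determines a hazard, but not for a Hawkes process with continuous kernels. Genericity in Proposition \ref{prop:faithful} thus refers to a family that permits order-sensitive responses.

The completeness results concern regular laws. Other laws can carry more information. For example, an effect that starts abruptly after a fixed delay produces a discontinuity away from the ties, and we expect such a discontinuity to reveal the direction of the edge. We have not proved this. The two-sided reading of Figure \ref{fig:intro} is therefore a conjecture, and what Theorem \ref{thm:equiv} establishes is that the left graph generates laws that the right graph cannot. Strict positivity of the observed intensities is used to construct hidden processes, but not in the proofs of Propositions \ref{prop:approx} and \ref{prop:bias}. A complete description for models with absorbing states remains open.

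Finally, the hidden processes that react to $N$ have been taken to be point processes, and the order of nearby events must be recorded correctly. The constants of the tie test were chosen to make the proofs short and are conservative. We have not studied its finite sample power, and we do not claim that the exponent in Proposition \ref{prop:poly} is optimal.

\begin{thebibliography}{99}

\bibitem[Abbes and Mairesse(2015)]{Abbes2015}
Abbes, S. and Mairesse, J. (2015). Uniform and Bernoulli measures on the boundary of trace monoids. \emph{J. Combin. Theory Ser. A} 135, 201--236.

\bibitem[Abbring and van den Berg(2003)]{Abbring2003}
Abbring, J. H. and van den Berg, G. J. (2003). The nonparametric identification of treatment effects in duration models. \emph{Econometrica} 71, 1491--1517.

\bibitem[Aalen(1987)]{Aalen1987}
Aalen, O. O. (1987). Dynamic modelling and causality. \emph{Scand. Actuar. J.}, 177--190.

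\bibitem[Bresler et al.(2018)]{Bresler2018}
Bresler, G., Gamarnik, D. and Shah, D. (2018). Learning graphical models from the Glauber dynamics. \emph{IEEE Trans. Inform. Theory} 64, 4072--4080.

\bibitem[Cartier and Foata(1969)]{Cartier1969}
Cartier, P. and Foata, D. (1969). \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Mathematics 85, Springer.

\bibitem[Christgau et al.(2023)]{Christgau2023}
Christgau, A. M., Petersen, L. and Hansen, N. R. (2023). Nonparametric conditional local independence testing. \emph{Ann. Statist.} 51, 2116--2144. arXiv:2203.13559.

\bibitem[Evans(2018)]{Evans2018}
Evans, R. J. (2018). Margins of discrete Bayesian networks. \emph{Ann. Statist.} 46, 2623--2656.

\bibitem[Hallas(1996)]{Hallas1996}
Hallas, J. (1996). Evidence of depression provoked by cardiovascular medication: a prescription sequence symmetry analysis. \emph{Epidemiology} 7, 478--484.

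\bibitem[Jacod(1975)]{Jacod1975}
Jacod, J. (1975). Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. \emph{Z. Wahrsch. Verw. Gebiete} 31, 235--253.

\bibitem[Jin and Huang(2026)]{JinHuang2026}
Jin, S. and Huang, B. (2026). Causal structure learning in Hawkes processes with complex latent confounder networks. \emph{International Conference on Learning Representations}. arXiv:2508.11727.

\bibitem[Kwapie\'n and Pe{\l}czy\'nski(1970)]{Kwapien1970}
Kwapie\'n, S. and Pe{\l}czy\'nski, A. (1970). The main triangle projection in matrix spaces and its applications. \emph{Studia Math.} 34, 43--68.

\bibitem[Liu et al.(2025)]{Liu2025}
Liu, M., Sun, X. and Wang, Y. (2025). Conditional local independence testing for It\^o processes with applications to dynamic causal discovery. arXiv:2506.07844.

\bibitem[Mogensen(2022)]{Mogensen2022}
Mogensen, S. W. (2022). Equality constraints in linear Hawkes processes. \emph{Conference on Causal Learning and Reasoning}.

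\bibitem[Mogensen and Hansen(2020)]{MogensenHansen2020}
Mogensen, S. W. and Hansen, N. R. (2020). Markov equivalence of marginalized local independence graphs. \emph{Ann. Statist.} 48, 539--559.

\bibitem[Mogensen et al.(2018)]{Mogensen2018}
Mogensen, S. W., Malinsky, D. and Hansen, N. R. (2018). Causal learning for partially observed stochastic dynamical systems. \emph{Uncertainty in Artificial Intelligence}.

\bibitem[Mossel and Sridhar(2026)]{MosselSridhar2026}
Mossel, E. and Sridhar, A. (2026). Detecting mutual excitations in non-stationary Hawkes processes. arXiv:2601.11717.

\bibitem[Saccomano et al.(2024)]{Saccomano2024}
Saccomano, Z., McKenzie, S., Rotstein, H. G. and Amarasingham, A. (2024). A causal inference approach of monosynapses from spike trains. arXiv:2405.02786.

\bibitem[Schweder(1970)]{Schweder1970}
Schweder, T. (1970). Composable Markov processes. \emph{J. Appl. Probab.} 7, 400--410.

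\bibitem[Verma and Pearl(1990)]{VermaPearl1990}
Verma, T. and Pearl, J. (1990). Equivalence and synthesis of causal models. \emph{Uncertainty in Artificial Intelligence}.

\end{thebibliography}

\appendix

\section{Proofs}\label{sec:proofs}

We use the likelihood formula for marked point processes \citep{Jacod1975} in the following form. For an observed history $x$ with distinct times in $[0,t)$, define a measure on pairs $(u,y)$, with $y$ a finite history of $H$ on $[0,t)$, by
\begin{equation}\label{eq:Q}
Q_{t,x}(\dd u,\dd y)=\mathbb{P}(U\in\dd u)\prod_{(s,i)\in x}\blambda^i_s
\prod_{(s,e)\in y}\big(\kappa_s(\dd e)\,\dd s\big)\exp\Big(-\int_0^t\tot_s\,\dd s\Big).
\end{equation}
We refer to $(u,y)$ as the hidden history. The joint law of the observed and hidden histories before $t$ is $Q_{t,x}(\dd u,\dd y)\,\dd x$. Hence the total mass $Q_{t,x}(1)$ is the observed likelihood, and Assumption \ref{asm:moment} reads
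\begin{equation}\label{eq:Qmoment}
\int\tot_t^2\,\dd Q_{t,x}\leq C_{|x|}^2\,Q_{t,x}(1)\quad\text{for almost all }(t,x).
\end{equation}
If the factors involving $(\blambda^i)_{i\in V}$ are deleted from \eqref{eq:Q}, we obtain the law of the hidden history when $N$ is held fixed at $x$, restricted to non-explosion. The remaining factors therefore integrate to at most one over the continuations of any hidden history.

\subsection{Proof of Proposition \ref{prop:examples}}
Fix a word of length $k$. Constants in this proof may depend on $k$, $d$, $A$ and $|\mathcal{E}|$. By the preceding remark, $Q_{t,x}$ has density
\[
W_{t,x}=\prod_{(s,i)\in x}\blambda_s^i\,\exp\Big(-\int_0^t\sum_{i\in V}\blambda^i_s\,\dd s\Big)
\]
with respect to the law of the hidden history when $N$ is held fixed at $x$. We construct these laws for all $x$ by thinning one pure birth process $Y$ with rate $\gamma(1+k+Y_{s-})$, where $\gamma=|\mathcal{E}|A$. Each birth proposes a uniformly chosen mark, and the same $U$, proposals and uniform acceptance variables are used for all $x$. The variable $Y_1$ is negative binomial and has all moments. Given $Y_1=l$, the unordered birth times are independent with density proportional to $e^{\gamma s}$.

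Both $W_{t,x}$ and $\tot_t$ are bounded by polynomials in $Y_1$, and $W_{t,x}$ is bounded away from zero on $(Y_1=0)$. Thus $\int\tot_t^2\,\dd Q_{t,x}$ is bounded above and $Q_{t,x}(1)$ is bounded below, which gives \eqref{eq:Qmoment}.

Suppose that the time coordinates of $(x,t)$ and $(x',t')$ differ by at most $\epsilon$. Given $Y_1=l$, the following holds except with probability $O(l\epsilon)$: no birth is within $\epsilon$ of a coordinate of $(x,t)$, and all acceptance decisions agree. On this event the two joint histories have the same word, and $|W_{t,x}-W_{t',x'}|$ is at most $\epsilon$ times a polynomial in $l$. Taking expectations shows that $p_t(x)=Q_{t,x}(1)$ is Lipschitz, so it extends to a positive Lipschitz function on histories with ties. The observed intensity is $\int\blambda_t^i\,\dd Q_{t,x}/p_t(x)=p_t(x;i)/p_t(x)$, and it is therefore positive and Lipschitz. \hfill$\square$

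\subsection{Proof of Proposition \ref{prop:approx}}
The first $m$ events have density $\omega\mapsto p_{t_m}(\omega)$, where $t_m$ is the last event time of $\omega$. For $\omega\in\Omega_\xi$, it follows from \eqref{eq:K} that this density is within $2K_mh$ of $p_r(x;abv)$ if $s_a<s_b$, and within $2K_mh$ of $p_r(x;bav)$ if $s_b<s_a$. By the choice of $J$, the function $\psi((s_b-s_a)/h)/|\Omega_\xi|$ is nonnegative with integral $1$ on the first part of $\Omega_\xi$, and nonpositive with integral $-1$ on the second. This proves the first claim.

For the second claim, choose a grid point $r\in[h,1-2h]$ with $|r-t|\leq2h$. Let $x'$ be obtained from $x$ by replacing each $t_j$ by $t_j\wedge r$. Then $x'$ is in the closure of a cell on $[0,r)$, and $|\Delta_t^{a,b,v}(x)-\Delta_r^{a,b,v}(x')|\leq4K_mh$ by \eqref{eq:K}. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:bias}}
Let $B=C_m^{m+1}$ and $L\geq1$. Consider $\omega\in\Omega_\xi$ with events $(t_j,i_j)_{j\leq m}$. Write $Q_s$ for the measure \eqref{eq:Q} at time $s$ and the part of $\omega$ before $s$. Let $\ell_j=\blambda^{i_j}_{t_j}$, regarded as a function of the hidden history. The density $f(\omega)$ of the first $m$ events is the total mass of $Q^*=\ell_mQ_{t_m}$.

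If $E$ is determined by the hidden history before $t_j$, then integration over the later hidden events gives
\begin{equation}\label{eq:step}
Q_s(E)\leq\int_E\ell_j\,\dd Q_{t_j},\qquad t_j<s\leq t_{j+1}.
\end{equation}
Also, $Q_s(1)\leq1$ for $s\leq t_1$. By \eqref{eq:Qmoment}, the Cauchy--Schwarz inequality and induction, almost every $\omega$ satisfies $Q_s(1)\leq C_m^{m-1}$ for all $s\leq t_m$. By Fubini's theorem, almost every $\omega$ also satisfies
\begin{equation}\label{eq:B}
\int\tot_s\,\dd Q_s\leq B,\qquad\int\tot_s^2\,\dd Q_s\leq B
\end{equation}
for $s=t_1,\ldots,t_m$ and for almost all $s\leq t_m$. We consider only such $\omega$. We approximate $f$ in two steps, and then show that the approximation is a mixture of products.

\emph{Step 1: Truncation.} Let $\tilde f(\omega)$ be the mass of $Q^*$ after the factors $\ell_j$ with $j>k$ have been replaced by $\ell_j\wedge L$. With $E_j=(\ell_j>L)$ we have $0\leq f-\tilde f\leq\sum_{j>k}Q^*(E_j)$. By \eqref{eq:B}, $\int_{E_j}\ell_j\,\dd Q_{t_j}\leq B/L$. For $j\leq l<m$, the Cauchy--Schwarz inequality together with \eqref{eq:step} and \eqref{eq:B} gives
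\[
\int_{E_j}\ell_{l+1}\,\dd Q_{t_{l+1}}\leq\big(B\,Q_{t_{l+1}}(E_j)\big)^{1/2}
\leq\Big(B\int_{E_j}\ell_l\,\dd Q_{t_l}\Big)^{1/2}.
\]
At most $q-1$ iterations lead to $Q^*(E_j)$, and hence
\begin{equation}\label{eq:trunc}
0\leq f-\tilde f\leq qBL^{-2^{1-q}}.
\end{equation}

\emph{Step 2: Freezing the hidden process.} Let a superscript $\circ$ denote evaluation at a hidden history with no events in $[r,1]$, and put $\Gamma(s)=\int_r^s\tot^\circ_{s'}\,\dd s'$. Define
\[
f^\circ(\omega)=\int\prod_{j>k}(\ell_j^\circ\wedge L)\,\dd Q_r,\qquad
f_0(\omega)=\int\prod_{j>k}(\ell_j^\circ\wedge L)\,e^{-\Gamma(t_m)}\,\dd Q_r.
\]
Then $f_0$ is the contribution to $\tilde f$ from the hidden histories without events in $[r,t_m)$. We claim that both $\tilde f-f_0$ and $f^\circ-f_0$ lie between zero and
\[
Z=L^q\int_r^{t_m}\int\tot_s^\circ\,e^{-\Gamma(s)}\prod_{j>k:\,t_j<s}\ell_j^\circ\;\dd Q_r\,\dd s.
\]
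For $\tilde f-f_0$, decompose according to the time $s$ of the first hidden event after $r$. Bound the factors of the later observed events by $L$, integrate out the later hidden events, and use $\kappa_s(\mathcal{E})\leq\tot_s$. For $f^\circ-f_0$, write $1-e^{-\Gamma(t_m)}=\int_r^{t_m}\tot_s^\circ e^{-\Gamma(s)}\,\dd s$ and again bound the factors after $s$ by $L$. This proves the claim.

The inner integral in $Z$ is the integral of $\tot_s$ with respect to $Q_s$ over the hidden histories without events in $[r,s)$. By \eqref{eq:B} we get
\begin{equation}\label{eq:freeze}
|\tilde f-f^\circ|\leq Z\leq2hBL^q.
\end{equation}

\emph{Step 3: Factorization.} The set $\Omega_\xi$ is the product of the cell, the square $[r,r+h)^2$ for $(s_a,s_b)$, and a simplex for the times of $v$. The measure $Q_r$ depends only on the first of these components. Fix the first $k$ events, the times of $v$ and the hidden history before $r$. Since the swap is free, each $i_j$ with $j>k$ has $a\notin\fa(i_j)$ or $b\notin\fa(i_j)$. Since the system obeys $D$, each $\ell_j^\circ$ then depends on at most one of $s_a$ and $s_b$. In particular, the factor for the $a$-event at $s_a$ is the same function of $s_a$ whether or not $s_b<s_a$, and likewise for the $b$-event. Consequently,
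\[
\prod_{j>k}(\ell_j^\circ\wedge L)=F\Big(\frac{s_a-r}{h}\Big)\,G\Big(\frac{s_b-r}{h}\Big)
\]
for measurable functions $F,G$ on $[0,1)$ with $\|F\|_\infty\|G\|_\infty\leq L^q$.

We now use the classical $L_2$-bound for the truncated Hilbert transform. The Fourier transform of $\psi$ at $\zeta$ has modulus $2|\Si(\zeta)-\Si(\delta\zeta)|/J$, where $\Si(\zeta)=\int_0^\zeta z^{-1}\sin z\,\dd z$. This is at most $4/J$, because $0\leq\Si\leq\Si(\pi)<2$ on $[0,\infty)$. By Plancherel's theorem,
\[
\Big|\int_0^1\!\!\int_0^1\psi(z'-z)F(z)G(z')\,\dd z\,\dd z'\Big|\leq\frac4J\|F\|_2\|G\|_2\leq\frac{4L^q}{J}.
\]
We integrate with respect to $Q_r$, whose mass is at most $B$, and average over the remaining coordinates of $\Omega_\xi$. This shows that the average of $\psi f^\circ$ over $\Omega_\xi$ is at most $4BL^q/J$ in absolute value.

Now $\ex T_\xi$ is the average of $\psi f$ over $\Omega_\xi$, and the average of $|\psi|$ is $2$. By \eqref{eq:trunc} and \eqref{eq:freeze},
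\[
|\ex T_\xi|\leq2qBL^{-2^{1-q}}+4BL^q\varepsilon.
\]
If $\varepsilon\leq1$, the choice $L=\varepsilon^{-1/(2q)}$ gives \eqref{eq:bias}, since $2q+4\leq4q$. If $\varepsilon>1$, then \eqref{eq:bias} follows from $f\leq B$. If $\tot\leq C$, we take $C_m=L=C$. Then $f=\tilde f$, the first term is absent, and \eqref{eq:biasbdd} follows from $q\leq m$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}}
Let $P\in\cM(D)$ and let $(a,b,v)$ be free. Propositions \ref{prop:approx} and \ref{prop:bias} give
\[
|\Delta_t^{a,b,v}(x)|\leq8K_mh+4qC_m^{m+1}\varepsilon^{1/(q2^q)},
\]
and \eqref{eq:constraints} follows as $\delta=h\to0$.

For the converse we assume \eqref{eq:constraints} and construct a system. Its hidden state is a \emph{plan}, which tells each observed process when to jump in terms of the events that this process is allowed to see. We first find conditional distributions of the plan that reproduce the likelihoods of all ties. We then choose hidden dynamics that maintain these distributions over time. The first step is in the spirit of M\"obius inversion for partially commutative words \citep{Cartier1969,Abbes2015}, although the equivalence relation is different here and no result from that theory is needed.

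For a word $w$, let $w|_i$ be the subsequence of letters in $\fa(i)$. The \emph{view} $[w]_i$ is the longest prefix of $w|_i$ that ends in $i$, and it is empty if $i$ does not occur in $w$. Write $w\sim w'$ if $[w]_i=[w']_i$ for all $i$. Since $[w]_i$ contains all occurrences of $i$, equivalent words contain each letter equally often.

\begin{lem}\label{lem:classes}
If \eqref{eq:constraints} holds and $w\sim w'$, then $p_t(x;w)=p_t(x;w')$ for all $t$ and $x$.
\end{lem}

\begin{proof}
Identify the $l$-th occurrence of a letter in $w$ with its $l$-th occurrence in $w'$. We use induction on the number of pairs of occurrences that are ordered differently in the two words. If $w\neq w'$, some such pair is consecutive in $w$. Thus $w=uabv$ with $a\neq b$, and the displayed $b$ precedes the displayed $a$ in $w'$.

Suppose that a letter $c$ of $abv$ has $\{a,b\}\subseteq\fa(c)$. If $c$ occurs in $bv$, then $[w]_c$ contains both displayed occurrences. If $c=a$, then $[w']_c$ contains both. In either case $[w]_c=[w']_c$ forces them to have the same order in $w$ and $w'$, which is a contradiction. So $(a,b,v)$ is free.

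Applying \eqref{eq:constraints} to the history $x$ extended by $u$ at time $t$ gives $p_t(x;uabv)=p_t(x;ubav)$. Moreover, $ubav\sim w$. Indeed, if $\{a,b\}\not\subseteq\fa(i)$, the swap does not change $w|_i$. Otherwise $i$ does not occur in $abv$, and both views equal $[u]_i$. The swap removes one differently ordered pair, which completes the induction.
\end{proof}

A \emph{plan} $\pi$ is an equivalence class of words. Its length $|\pi|$ and its views $[\pi]_i$ are well defined, and there are at most $d^m$ plans of length $m$. For a word or plan $w$, write $w\sqsubseteq\pi$ if $[w]_i$ is a prefix of $[\pi]_i$ for all $i$. We need three facts.
\begin{enumerate}
\item[(a)] If $w\sqsubseteq\pi$, then $|w|\leq|\pi|$, with equality only if $\pi$ is the class of $w$.
\item[(b)] For a letter $i$, we have $wi\sqsubseteq\pi$ if and only if $w\sqsubseteq\pi$ and $(w|_i)i$ is a prefix of $[\pi]_i$.
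\item[(c)] If $ow\sim ow'$ for a word $o$, then $w\sim w'$.
\end{enumerate}
For (a), each letter occurs at most as often in $w$ as in $\pi$. If the lengths agree, the counts agree, and a prefix of $[\pi]_i$ that contains every $i$ is all of $[\pi]_i$. For (b), appending $i$ changes only the view of $i$, which is extended to $(w|_i)i$. For (c), $w$ and $w'$ contain the same letters, and $[ow]_i=(o|_i)[w]_i$ when $i$ occurs in $w$.

Put $R_m=4(2d)^mK_m^2$, and abbreviate $R_\pi=R_{|\pi|}$ and $K_\pi=K_{|\pi|}$. Since $d^mK_m/R_m=2^{-m}/(4K_m)$, we have
\begin{equation}\label{eq:summable}
\sum_\pi K_\pi R_\pi^{\,j-|\pi|}<\infty\qquad\text{for every }j\geq0.
\end{equation}
When the current plan is $\pi$ and the observed history $x$ has word $o$, we give $N^i$ the intensity
\begin{equation}\label{eq:planrate}
\blambda^i(\pi,x)=R_\pi\,\one\big((o|_i)i\text{ is a prefix of }[\pi]_i\big).
\end{equation}
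This depends on $x$ only through the events with types in $\fa(i)$, so the system will obey $D$. The next lemma provides the unnormalized conditional distribution of the plan. We write $x(t,i)$ for $x$ extended by an $i$-event at time $t$.

\begin{lem}\label{lem:filter}
Assume \eqref{eq:constraints}. For each history $x$ with word $o$, length $k$ and last event time $t_k$, and for $t\in[t_k,1]$, there are numbers $\theta_t(x,\pi)\in[1/(2K_\pi),2K_\pi]$, measurable in $(t,x)$ and $2K_\pi$-Lipschitz in $t$, such that
\[
\mu_t(x,\pi)=\one(o\sqsubseteq\pi)\,R_\pi^{\,k-|\pi|}\,\theta_t(x,\pi)
\]
satisfies
\begin{equation}\label{eq:filter}
\sum_\pi\mu_t(x,\pi)=p_t(x),\qquad
\blambda^i(\pi,x)\,\mu_t(x,\pi)=\mu_t(x(t,i),\pi).
\end{equation}
\end{lem}

\begin{proof}
Define recursively in $k$
\[
g_t(x,\pi)=
\begin{cases}
p_t(x;w)&\text{if $ow\in\pi$ for some word $w$},\\
g_{t_k}(x^{k-1},\pi)&\text{otherwise}.
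\end{cases}
\]
The first case always applies when $k=0$. By (c) and Lemma \ref{lem:classes}, its value does not depend on the choice of $w$. By \eqref{eq:K} and induction, $g_t(x,\pi)$ lies in $[1/K_\pi,K_\pi]$ and is $K_\pi$-Lipschitz in $t$. Moreover,
\begin{equation}\label{eq:gcont}
g_t(x(t,i),\pi)=g_t(x,\pi).
\end{equation}
Indeed, both sides equal $p_t(x;iw)$ if $oiw\in\pi$, and if there is no such $w$, then \eqref{eq:gcont} is the definition.

Consider the Banach space of functions on plans with norm $\|\theta\|=\sup_\pi|\theta(\pi)|/K_\pi$, and the operator
\[
(M\theta)(\pi)=\sum_{\pi':\ \pi\sqsubseteq\pi',\ |\pi'|>|\pi|}R_{\pi'}^{\,|\pi|-|\pi'|}\,\theta(\pi').
\]
The choice of $R_m$ gives
\begin{equation}\label{eq:M}
|(M\theta)(\pi)|\leq\|\theta\|\sum_{m>|\pi|}\frac{d^mK_m}{R_m}\leq\frac{\|\theta\|}{4K_\pi}.
\end{equation}
Thus $\|M\|\leq1/4$, and $I+M$ has an inverse of norm at most $4/3$. Let
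\[
\theta_t(x,\cdot)=(I+M)^{-1}g_t(x,\cdot).
\]
Measurability follows from the Neumann series. The upper bound and the Lipschitz bound follow from $\|g_t(x,\cdot)\|\leq1$ and $\|g_t(x,\cdot)-g_s(x,\cdot)\|\leq|t-s|$. Since $\theta=g-M\theta$, the bound \eqref{eq:M} also gives
\[
\theta_t(x,\pi)\geq\frac1{K_\pi}-\frac1{3K_\pi}\geq\frac1{2K_\pi}.
\]
By (a), $\sum_\pi\mu_t(x,\pi)$ is the value of $(I+M)\theta_t(x,\cdot)$ at the class of $o$, and this value is $p_t(x)$. Finally, \eqref{eq:gcont} implies $\theta_t(x(t,i),\cdot)=\theta_t(x,\cdot)$, which together with (b) gives the second identity in \eqref{eq:filter}.
\end{proof}

We now define the hidden dynamics. Fix $x$ and suppress it in the notation. For almost all $t$, all the derivatives $\partial_t\mu_t(\pi)$ exist, and we put
\[
\varphi_t(\pi)=\partial_t\mu_t(\pi)+\sum_{i\in V}\blambda^i(\pi)\,\mu_t(\pi).
\]
For the remaining $t$ we put $\varphi_t=0$. By \eqref{eq:summable}, the series $\sum_\pi\varphi_t(\pi)$ converges absolutely, and $\sum_\pi\mu_t(\pi)$ may be differentiated termwise. Hence \eqref{eq:filter} gives
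\[
\sum_\pi\varphi_t(\pi)=\partial_tp_t(x)+\sum_{i\in V}\lambda^i(t,x)\,p_t(x)=0.
\]
The positive and negative parts $\varphi_t^+$ and $\varphi_t^-$ thus have the same total mass, say $S_t$.

Let $U$ be a plan with distribution $\mu_0(\emptyset,\cdot)$, which has mass $p_0(\emptyset)=1$. The marks of $H$ are plans. The current plan is the most recent mark, or $U$ if there is none. When the current plan is $\pi$, a hidden event with mark $\pi'$ occurs at rate
\[
\kappa_t(\pi,\pi')=\frac{\varphi_t^-(\pi)\,\varphi_t^+(\pi')}{\mu_t(\pi)\,S_t},
\]
interpreted as zero if the denominator vanishes. Note that $\mu_t(\pi)=0$ only if $o\not\sqsubseteq\pi$, in which case $\varphi_t(\pi)=0$. The total hidden rate is at most $|\partial_t\theta_t(\pi)|/\theta_t(\pi)\leq4K_\pi^2\leq R_\pi$. Together with \eqref{eq:planrate} this yields
\begin{equation}\label{eq:totalplan}
\tot_t(\pi)\leq(d+1)R_\pi.
\end{equation}
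By construction, $\mu$ solves the forward equation
\begin{equation}\label{eq:forward}
\partial_t\mu_t(\pi)=\sum_{\pi'}\mu_t(\pi')\,\kappa_t(\pi',\pi)-\tot_t(\pi)\,\mu_t(\pi)
\end{equation}
for almost all $t\in[t_k,1]$.

It remains to identify the observed law. For a history $x$ with distinct times, let $\nu_t(x,\pi)$ be the $Q_{t,x}$-measure of the hidden histories with current plan $\pi$. We prove by induction on $k$ that $\nu_t(x,\cdot)=\mu_t(x,\cdot)$ for $t>t_k$. For $k=0$ the initial values agree by the choice of $U$. For $k\geq1$ the initial value of $\nu$ at $t_k$ is $\blambda^{i_k}(\pi,x^{k-1})\nu_{t_k}(x^{k-1},\pi)$, which equals $\mu_{t_k}(x,\pi)$ by the induction hypothesis and \eqref{eq:filter}. Decomposing \eqref{eq:Q} according to the last hidden event gives
\[
\nu_t(\pi)=\mu_{t_k}(\pi)\,e^{-\int_{t_k}^t\tot_s(\pi)\dd s}
+\int_{t_k}^t\sum_{\pi'}\nu_s(\pi')\,\kappa_s(\pi',\pi)\,e^{-\int_s^t\tot_{s'}(\pi)\dd s'}\,\dd s.
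\]
By \eqref{eq:forward}, $\mu$ is a nonnegative solution of the same equation. The iterates of the equation, started at zero, are the contributions to $\nu$ from histories with a bounded number of hidden events after $t_k$. They increase to $\nu$ and are bounded by $\mu$, so $\nu\leq\mu$.

The difference $\chi=\mu-\nu$ is thus a nonnegative solution of \eqref{eq:forward} with initial value zero. By \eqref{eq:summable} and \eqref{eq:totalplan}, $\sum_\pi\tot_t(\pi)\chi_t(\pi)$ is bounded in $t$, so we may sum the integrated equation over $\pi$. The hidden transitions cancel, and we obtain
\[
\sum_\pi\chi_t(\pi)=-\int_{t_k}^t\sum_\pi\sum_{i\in V}\blambda^i(\pi)\,\chi_s(\pi)\,\dd s\leq0.
\]
Hence $\chi=0$, which completes the induction.

We conclude that $Q_{t,x}(1)=p_t(x)$. Since $p_1$ integrates to one over the finite histories, the system does not explode, and its observed law is $P$. Finally, when $N$ has $k$ events before $t$,
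\[
\ex\big(\tot_t^j\mid\cF_{t-}\big)=\frac{\sum_\pi\tot_t(\pi)^j\mu_t(x,\pi)}{p_t(x)}
\leq2(d+1)^jK_k\sum_\pi K_\pi R_\pi^{\,k+j-|\pi|},
\]
which is finite by \eqref{eq:summable} and depends only on $j$ and $k$. In particular, Assumption \ref{asm:moment} holds. \hfill$\square$

\subsection{Proof of Corollary \ref{cor:testable}}
If $S$ contains no pair of opposite edges, all nodes are adjacent in $D$. No swap is then free, and $\cM(D)$ contains every regular law by Theorem \ref{thm:main}. If $a$ and $b$ are not adjacent, the law $P_\rho$ from Section \ref{sec:test} is regular and violates \eqref{eq:constraints}. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:necessary}}
Let $x$ be an observed history with last event time $\tau$, where $\tau=0$ if $x=\emptyset$. Under the given law, the next event has type $i$ and time $t\in(\tau,1]$ with the bounded density $f_i(t)=p_t(x;i)/p_\tau(x)$, and $\sum_i\int f_i<1$. Put $G(t)=1-\exp(-A\sqrt{t-\tau})$. By dominated convergence there is a least positive integer $A=A(x)$ such that $\sum_i\int_\tau^1f_i/G<1$. Distributing the remaining mass equally gives probabilities $q_i>\int_\tau^1f_i/G$ with $\sum_iq_i=1$.

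After time $\tau$, let one hidden event occur at a time $\sigma$ with distribution function $G$. Its rate is $A/(2\sqrt{t-\tau})$, which is integrable. Its mark is $(x,\sigma,i)$, where $i$ is drawn with probability $q_i$. From time $\sigma$ until its next jump, give $N^i$ the hazard corresponding to the sub-probability density $f_i/(q_iG)$ on $(\sigma,1]$. For a given mark this hazard is bounded. In all other circumstances the intensities of the observed processes are zero.

Each $\blambda^i$ depends only on the histories of $H$ and $N^i$, so the system obeys the graph without edges. The next observed event has density
\[
\int_\tau^tG'(\sigma)\,q_i\,\frac{f_i(t)}{q_iG(t)}\,\dd\sigma=f_i(t),
\]
regardless of the earlier hidden history. The observed law is therefore the given one. There is at most one hidden event between consecutive observed events, so the system does not explode. \hfill$\square$

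\subsection{Proofs of Theorem \ref{thm:equiv} and Proposition \ref{prop:faithful}}
Suppose that $D\preceq D'$ and that $(a,b,v)$ is free in $D'$. Then $a$ and $b$ are adjacent in neither graph. A common child of $a$ and $b$ in $D$ forms a v-structure, so it is also a common child in $D'$ and does not occur in $v$. Hence every swap that is free in $D'$ is free in $D$, and Theorem \ref{thm:main} gives $\cM(D)\subseteq\cM(D')$.

Next, let $P$ be tie-faithful to $D$ and suppose that $P\in\cM(D')$. If $a$ and $b$ are adjacent in $D$, then $(a,b,\emptyset)$ is not free in $D'$ by Theorem \ref{thm:main}, so they are adjacent in $D'$. If $a\to c\leftarrow b$ is a v-structure of $D$, then $(a,b,c)$ is not free in $D'$. Thus $a$ and $b$ are adjacent in $D'$ or have the common child $c$ in $D'$. This shows that $D\preceq D'$, and part i) of the proposition follows.

For part ii), the modified system obeys $D$ and satisfies the conditions of Proposition \ref{prop:examples} with a larger $A$. Its observed law is therefore in $\cM(D)$. Letting $t\downarrow0$ in the proof of that proposition shows that $p_0(\emptyset;w)$ is the expectation over $U$ of the product of the intensities along $w$ at time zero, with no hidden events. Put $\eta_{ji}=0$ for absent edges. The modification multiplies $p_0(\emptyset;ab)/p_0(\emptyset;ba)$ by $\exp(\eta_{ab}-\eta_{ba})$. For a v-structure, it multiplies $p_0(\emptyset;abc)/p_0(\emptyset;bac)$ by $\exp(\eta_{bc}-\eta_{ac})$. For each adjacent pair and each v-structure, the relevant ratio thus equals one only on a hyperplane.

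Finally, part ii) applied to independent Poisson processes yields a law that is tie-faithful to $D$. If $\cM(D)\subseteq\cM(D')$, this law belongs to $\cM(D')$, and part i) gives $D\preceq D'$. The relations $D\preceq D'$ and $D'\preceq D$ both hold exactly when the skeletons and the v-structures agree. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:test}}
For a probe of order $m$ we have $|T_\xi|\leq m!/(J\delta h^m)$. By Hoeffding's inequality,
\[
\mathbb{P}\big(|\hat T_\xi-\ex T_\xi|>\sigma_m\big)\leq\frac{\alpha}{m(2d/h)^m}.
\]
Let $E_n$ be the event that $|\hat T_\xi-\ex T_\xi|\leq\sigma_m$ for all probes of all orders. There are at most $m(d/h)^m$ probes of order $m$, so $\mathbb{P}(E_n)\geq1-\alpha$. By Proposition \ref{prop:bias}, no probe whose swap is free in $D$ exceeds its threshold on $E_n$. This proves i).

In the setting of ii), Theorem \ref{thm:main} gives a swap that is free in $D$ and a pair $(t,x)$ with $\Delta_t^{a,b,v}(x)\neq0$. Proposition \ref{prop:approx} gives probes $\xi_n$ of a fixed order $m$ with $\ex T_{\xi_n}\to\Delta_t^{a,b,v}(x)$. We have $\beta_{\xi_n}\to0$. Both $\sigma_m$ and the standard deviation of $\hat T_{\xi_n}$ are $O(n^{-1/4}(\log n)^m)$, also when $\alpha=n^{-2}$. Chebyshev's inequality now proves ii). The same argument shows that the graph is rejected on $E_n$ for all sufficiently large $n$.

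For iii), if $D\preceq D'$, every swap that is free in $D'$ is free in $D$, so $D'$ is not rejected on $E_n$. For each of the finitely many other graphs $D'$, Proposition \ref{prop:faithful} shows that the observed law is not in $\cM(D')$. These graphs are thus rejected on $E_n$ for all sufficiently large $n$. The last statement follows from the Borel--Cantelli lemma. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:rate}}
For i), the thresholds of all probes of order at most $m$ are bounded by $c_1/\log n$ for a constant $c_1$ and large $n$. Under any law in $\mathcal{A}_{m,K}(D,c/\log n)$, Proposition \ref{prop:approx} gives such a probe with a free swap and $|\ex T_\xi|\geq(c-8K)/\log n$. The standard deviation of $\hat T_\xi$ is $o(1/\log n)$ uniformly over all laws. The claim follows from Chebyshev's inequality for any $c>c_1+8K$.

For ii), we approximate $P_\rho$ by a mixture of laws with independent coordinates. We use the dyadic decomposition of a triangle, which is familiar from the logarithmic bounds for triangular truncation \citep{Kwapien1970}.

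Continue all processes with unit intensity after time one, and let $\mathbb{P}_0$ be the law of independent unit rate Poisson processes. The density of $P_\rho$ with respect to $\mathbb{P}_0$ depends only on the first event times $s$ and $t$ of $N^a$ and $N^b$. It equals
\[
f(s,t)=1+\one(s<t)\big(u(s)w(t)-1\big),
\]
where $u(s)=e^{\rho(s\wedge1)}$ and $w(t)=(1+\rho\one(t\leq1))e^{-\rho(t\wedge1)}$. For $\rho\leq1$ we have
\begin{equation}\label{eq:uw}
uw-1=(u-1)w+(w-1),\qquad|u-1|\leq2\rho,\quad|w|\leq2,\quad|w-1|\leq\rho.
\end{equation}

Let $e_j(s)$ be the $j$-th binary digit of $1-e^{-s}$, and let $l=\lceil2\log_2n\rceil$. Attach independent uniform signs to all finite binary strings, and let $\zeta_j(s)$ be the sign of the string $e_1(s)\cdots e_{j-1}(s)$. Then
\[
I(s,t)=\sum_{j=1}^l\ex\big[\zeta_j(s)\one(e_j(s)=0)\cdot\zeta_j(t)\one(e_j(t)=1)\big]
\]
equals $\one(s<t)$ unless the first $l$ digits agree, in which case it is zero. The latter event has $\mathbb{P}_0$-probability $2^{-l}$. Put $\tilde f=1+I\cdot(uw-1)$ and $\eta=\sqrt{5\rho l}$. We choose $c'$ so small that $\rho\leq c'/\log n$ implies
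\[
\eta\leq\frac12\qquad\text{and}\qquad d-2+2\,\frac{1+\eta}{1-\eta}\leq C.
\]
Then $\|f-\tilde f\|_{L_1(\mathbb{P}_0)}\leq5\rho2^{-l}\leq n^{-2}$.

By \eqref{eq:uw}, we can write $\tilde f(s,t)=1+\eta^2\ex[F(s)G(t)]$, where $(F,G)$ is a random pair of functions bounded by one that takes finitely many values. With one more independent uniform sign $\zeta$,
\[
\tilde f(s,t)=\ex\big[(1+\zeta\eta F(s))(1+\zeta\eta G(t))\big].
\]
After normalization, $\tilde f$ is thus the density of a finite mixture $\tilde P$ of laws with independent coordinates. In each component, the first event of $N^a$ has hazard
\[
\frac{(1+\zeta\eta F(s))e^{-s}}{\int_s^\infty(1+\zeta\eta F(z))e^{-z}\,\dd z}\leq\frac{1+\eta}{1-\eta}.
\]
The same bound holds for $N^b$, and all other intensities equal one. Taking $U$ to be the component, with no hidden events, we obtain a system that obeys every graph and has $\tot\leq C$.

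The normalizing constant of $\tilde f$ is within $n^{-2}$ of one. The total variation distance between $P_\rho$ and $\tilde P$ is therefore at most $n^{-2}$, and the distance between their $n$-fold products is at most $1/n$. A test that rejects with probability at most $\alpha$ under $\tilde P$ thus rejects with probability at most $\alpha+1/n$ under $P_\rho$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:poly}}
Use $\delta=1/2$ and $1/h=\lceil(n/\log n)^{1/(m+2)}\rceil$, with $n$ large enough that $1/h\geq3$. There are $O(h^{-m})$ probes of order at most $m$. Uniformly over the regular laws with $K_m\leq K$, each of them satisfies $|T_\xi|=O(h^{-m})$ and $\ex T_\xi^2=O(h^{-m})$. By Bernstein's inequality and a union bound, there are constants $c_1$ and $c_2$ such that
\[
\max_\xi|\hat T_\xi-\ex T_\xi|\leq c_1\Big(\sqrt{\frac{\log n}{nh^m}}+\frac{\log n}{nh^m}\Big)\leq c_2h
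\]
with probability tending to one uniformly. Reject if $|\hat T_\xi|>(4K+c_2)h$ for some probe of order at most $m$ whose swap is free in $D$. Under the null hypothesis, Theorem \ref{thm:main} and Proposition \ref{prop:approx} give $|\ex T_\xi|\leq4Kh$ for all such probes. Under the alternative, one of them has $|\ex T_\xi|\geq(c-8K)h$. The claim follows for any $c>12K+2c_2$. \hfill$\square$

\end{document}
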